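\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\def\Sym{{\bf Sym}}
\def\KK{{\mathcal K}}
\def\tHH{{\rm \tilde H}}

\title[Factoring noncommutative Kostka matrices]
{A factorization of the noncommutative Kostka matrices with matrix parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the degree $n$ Kostka matrix of the noncommutative Macdonald
functions of Lascoux, Novelli and Thibon is a product of $n-1$ matrices made
of $2\times2$ Vandermonde blocks. Their determinant formula follows in a few
lines, without induction. The same identity yields the dual bases, the product
rules and the triangularity properties.
\end{abstract}

\maketitle

\section{Introduction}

Macdonald polynomials have several analogues in the algebra $\Sym$ of
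noncommutative symmetric functions. Those of Hivert, Lascoux and Thibon
\cite{HLT} and of Bergeron and Zabrocki \cite{BZ} were unified by Lascoux,
Novelli and Thibon \cite{LNT} in a family depending on two matrices
$Q=(q_{ij})$ and $T=(t_{ij})$. The central theorem on this family
\cite[Theorem 5.3]{LNT}, which decides when a specialization is a basis,
evaluates the determinant of its Kostka matrix:
\begin{equation}\label{main}
\det\KK_n(Q,T)=\prod_{i+j\le n}(t_{ij}-q_{ij})^{e(i,j)},
\qquad e(i,j)=\binom{i+j-2}{i-1}2^{n-i-j}.
\end{equation}
(The factors are written $q_{ij}-t_{ij}$ in \cite{LNT}. The total degree is
$(n-1)2^{n-2}$, so this matters only for $n=2$, where the determinant is
$t_{11}-q_{11}$.)

The proof in \cite{LNT} is short, but recursive. One recognizes in $\KK_n$ a
block form
$\left(\begin{smallmatrix}A&xA\\B&yB\end{smallmatrix}\right)$,
where $A$ and $B$ are two differently shifted copies of $\KK_{n-1}$, applies a
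lemma on such determinants, and solves a Pascal recurrence for the exponents.
The inverse matrix is obtained by a separate argument, which exhibits a dual
basis and tests it with a pairing of Grassmann algebras. Similar methods are
used in \cite{NTT}. The determinant is also the binary case of a
determinant attached to layered trees by Kemp and Ramgoolam \cite{KR}.
Ramgoolam and Studzi\'nski \cite{RS} evaluate the latter by means of Newton
polynomials and an induction on the layers.

Our purpose is to replace the arguments of \cite{LNT} by one identity,
\[
\KK_n=B_{n-1}\cdots B_2B_1,
\]
where each $B_k$ is a direct sum of $2\times2$ matrices. It is checked by
inspection, since each entry of the product has a single term. No auxiliary
lemma, induction or recurrence is left: $e(i,j)$ is just the number of blocks
equal to
$\left(\begin{smallmatrix}1&q_{ij}\\1&t_{ij}\end{smallmatrix}\right)$.
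The dual basis is found by inverting the blocks.

Factorizations of this shape are classical. They go back to Good \cite{Good}
and to the fast Fourier transform \cite{CT}, and are now called butterfly
factorizations. Their use for computing determinants and inverses is known as
well (see, {\it e.g.}, \cite{MZ}). The block lemma of \cite{LNT} amounts to
splitting off $B_1$, and the inductive step of \cite{RS} splits off an analogue
of $B_{n-1}$. Tensor products of $2\times2$ matrices already occur in
\cite{BZ}. What we add is the observation that $\KK_n$ is a butterfly matrix
with explicit factors, and the proofs which result.

The proof of \eqref{main} is complete at the end of Section~\ref{sdet}. The
other two sections recover the remaining properties of these bases. We do not
discuss the packed word interpretation of $\nabla$ or the quasideterminantal
bases of \cite{LNT}.

\section{Notations}

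Let $n\ge1$ and $m=n-1$. A composition of $n$ is identified with the word
$u\in\{0,1\}^m$ having its letters $1$ at the descents. These words are ordered
lexicographically. We write $|w|$ for the length of a word, $|w|_a$ for its
number of letters $a$, and $\bar a=1-a$.

The ribbons $R_u$ form a basis of $\Sym_n$, dual to the fundamental basis
$(F_u)$ of $QSym_n$, and they multiply by the rule
$R_uR_v=R_{u0v}+R_{u1v}$ \cite{NCSF1}. For $Z=(z_1,\dots,z_m)$, put
\[
K_n(Z)=\sum_{v\in\{0,1\}^m}z_1^{v_1}\cdots z_m^{v_m}\,R_v .
\]

We shall use the following definitions from \cite{LNT}. Take an indeterminate
$y_w$ for each nonempty binary word $w$, and set
\[
y_k(u)=y_{u_1\dots u_k},\qquad
Y_u=(y_1(u),\dots,y_m(u)),\qquad P_u=K_n(Y_u).
\]
The \emph{Kostka matrix} $\KK_n$ is defined by $P_u=\sum_v\KK_n(u,v)R_v$, that
is,
\begin{equation}\label{kostka}
\KK_n(u,v)=\prod_{k=1}^m y_k(u)^{v_k}.
\end{equation}
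The two-matrix functions $\tHH_u(Q,T)$ and their Kostka matrix $\KK_n(Q,T)$
are obtained by setting
\begin{equation}\label{QT}
y_{w0}=q_{ij},\qquad y_{w1}=t_{ij},\qquad
\text{where } i=|w|_1+1,\ j=|w|_0+1 .
\end{equation}
In other words, one follows the ribbon diagram from the cell $(1,1)$, recording
$q_{ij}$ when leaving $(i,j)$ to the right and $t_{ij}$ when leaving it
downwards. For example, the composition $(2,1,2)$ has word $0110$ and sequence
$(q_{11},t_{12},t_{22},q_{32})$.

\section{The Kostka matrix and its determinant}\label{sdet}

For $1\le k\le m$, let $B_k$ be the matrix which rewrites the $k$th letter:
\[
B_k(u,v)=
\begin{cases}
y_k(u)^{v_k}&\text{if $u_p=v_p$ for all $p\ne k$,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm}
We have $\KK_n=B_m\cdots B_1$, and
\begin{equation}\label{tree}
\det\KK_n=\prod_{0\le|w|\le n-2}(y_{w1}-y_{w0})^{2^{n-2-|w|}}.
\end{equation}
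In particular, \eqref{main} holds.
\end{theorem}

\begin{proof}
The entry $(u,v)$ of $B_m\cdots B_1$ is a sum over the ways of turning $u$ into
$v$ by rewriting the letters in positions $m,m-1,\dots,1$, in this order. Each
position is visited once, so there is only one way. When position $k$ is
reached, the word still begins with $u_1\dots u_k$, so this step contributes
$y_k(u)^{v_k}$. The product of these contributions is \eqref{kostka}.

Now group the words into pairs $\{w0w',w1w'\}$ with $|w|=k-1$. This displays
$B_k$ as a direct sum of the blocks
\[
V_w=\begin{pmatrix}1&y_{w0}\\1&y_{w1}\end{pmatrix},
\]
each repeated $2^{n-2-|w|}$ times, once for each $w'$. Multiplying their
determinants gives \eqref{tree}. Under \eqref{QT}, the factor $t_{ij}-q_{ij}$
comes from the $\binom{i+j-2}{i-1}$ words $w$ with $i-1$ ones and $j-1$ zeros,
whence \eqref{main}.
\end{proof}

For example, $\KK_3(Q,T)=B_2B_1$ reads
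\[
\setlength{\arraycolsep}{4pt}
\begin{pmatrix}
1&q_{12}&q_{11}&q_{11}q_{12}\\
1&t_{12}&q_{11}&q_{11}t_{12}\\
1&q_{21}&t_{11}&t_{11}q_{21}\\
1&t_{21}&t_{11}&t_{11}t_{21}
\end{pmatrix}
=
\begin{pmatrix}
1&q_{12}&0&0\\
1&t_{12}&0&0\\
0&0&1&q_{21}\\
0&0&1&t_{21}
\end{pmatrix}
\begin{pmatrix}
1&0&q_{11}&0\\
0&1&0&q_{11}\\
1&0&t_{11}&0\\
0&1&0&t_{11}
\end{pmatrix},
\]
and the determinant is $(t_{12}-q_{12})(t_{21}-q_{21})(t_{11}-q_{11})^2$.

\begin{note}
The proof does not need the copies of $V_w$ to be equal. Give the block on
$\{w0w',w1w'\}$ its own parameters $y_{w0,w'}$ and $y_{w1,w'}$. The product
$B_m\cdots B_1$ then has entries
$\prod_k(y_{u_1\dots u_k,\,v_{k+1}\dots v_m})^{v_k}$ and determinant
\[
\prod_{|w|+|w'|=n-2}(y_{w1,w'}-y_{w0,w'}),
\]
with one simple factor for each edge of the cube $\{0,1\}^m$. For $n\ge3$, this
matrix is no longer of the form
$\left(\begin{smallmatrix}A&xA\\B&yB\end{smallmatrix}\right)$.
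\end{note}

\section{Duality and products}

The formulas of this section hold over a field, for any values of the
parameters such that $y_{w0}\ne y_{w1}$ for all $w$. They cover
\cite[Propositions 4.1--4.4]{LNT} and their two-matrix versions. Put
\[
\bar y_k(u)=y_{u_1\dots u_{k-1}\bar u_k}.
\]
Under \eqref{QT}, this is $y_k(u)$ with the letters $q$ and $t$ exchanged.

\subsection{The inverse matrix}

\begin{proposition}\label{inv}
The basis of $QSym_n$ dual to $(P_u)$ consists of the sums
$\sum_v\KK_n^{-1}(v,u)F_v$, where
\begin{equation}\label{eqinv}
\KK_n^{-1}(v,u)=\prod_{k=1}^m
\frac{(-1)^{v_k}\,\bar y_k(u)^{1-v_k}}{\bar y_k(u)-y_k(u)} .
\end{equation}
Consequently, for any $Z$,
\begin{equation}\label{expand}
K_n(Z)=\sum_u\ \prod_{k=1}^m
\frac{\bar y_k(u)-z_k}{\bar y_k(u)-y_k(u)}\ P_u .
\end{equation}
\end{proposition}

\begin{proof}
We have $\KK_n^{-1}=B_1^{-1}\cdots B_m^{-1}$, and the blocks of the $B_k^{-1}$
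are given by
\[
V_w^{-1}(a,b)=\frac{(-1)^a\,y_{w\bar b}^{\,1-a}}{y_{w\bar b}-y_{wb}}
\qquad(a,b\in\{0,1\}).
\]
Again there is only one way of rewriting $v$ into $u$, now from left to right.
Its $k$th step contributes $V_{u_1\dots u_{k-1}}^{-1}(v_k,u_k)$, which proves
\eqref{eqinv}. The coefficient of $P_u$ in $K_n(Z)$ is
$\sum_v z_1^{v_1}\cdots z_m^{v_m}\KK_n^{-1}(v,u)$, and summing over each $v_k$
separately gives \eqref{expand}.
\end{proof}

\subsection{The product rule}

Let $u$ and $v$ encode compositions of $p$ and $r$, and let $n=p+r$. By the
rule for ribbons,
\begin{equation}\label{concat}
P_uP_v=K_n(Z),\qquad Z=(Y_u,1,Y_v).
\end{equation}

\begin{proposition}
With this $Z$, and with $s$ running over the words of length $n-1$ which begin
with $u$,
\[
P_uP_v=\sum_s\ \prod_{k=p}^{n-1}
\frac{\bar y_k(s)-z_k}{\bar y_k(s)-y_k(s)}\ P_s .
\]
\end{proposition}

\begin{proof}
Apply \eqref{expand}. If $s$ begins with $u$, the first $p-1$ factors of the
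coefficient of $P_s$ equal $1$. If not, then $\bar y_k(s)=y_k(u)=z_k$ at the
first position $k$ where $s$ and $u$ differ, and the coefficient vanishes.
\end{proof}

\subsection{Triangular specializations}

\begin{proposition}
Denote by a prime the specialization $y_{w1}=1$ for all $w$ (respectively,
$y_{w0}=1$ for all $w$), and assume that $\KK'_n$ is invertible. Then
$\KK_n{\KK'_n}^{-1}$ is lower (respectively, upper) triangular, and its entry
$(u,s)$ is
\[
\prod_{k=1}^m\frac{\bar y'_k(s)-y_k(u)}{\bar y'_k(s)-y'_k(s)} .
\]
\end{proposition}

\begin{proof}
This entry is the coefficient of $P'_s$ in $K_n(Y_u)$, so it is given by
\eqref{expand}. In the first case, let $u<s$. These words begin with $w0$ and
$w1$ for some $w$, and for $k=|w|+1$ we get $\bar y'_k(s)=y_{w0}=y_k(u)$, so the
entry is zero. For the second case, exchange $0$ and $1$.
\end{proof}

\section{The Bergeron--Zabrocki specialization}

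The choice $q_{ij}=q_j$, $t_{ij}=t_i$ gives the functions of \cite{HLT}. The
multivariate BZ functions of \cite{LNT}, written $\tHH_u$ in this section,
correspond in degree $n$ to $q_{ij}=q_{i+j-1}$, $t_{ij}=t_{n+1-i-j}$. Thus
\[
y_{w0}=q_k,\qquad y_{w1}=t_{n-k},\qquad\text{where } k=|w|+1 .
\]

\subsection{Products}

Let $u,v,p,r,n$ be as in \eqref{concat}, and let $Z=(Y_u,1,Y_v)$, with $Y_u$ and
$Y_v$ specialized in degrees $p$ and $r$. Let $D$ be the set of positions of
the ones in $u1\bar v$. The following is the rule of \cite[Theorem 6.1]{LNT},
normalized as in the examples given there.

\begin{proposition}
With $s$ running over the words which agree with $u1v$ outside $D$, and with
$y_k(s)$, $\bar y_k(s)$ specialized in degree $n$,
\[
\tHH_u\tHH_v=\sum_s\ \prod_{k\in D}
\frac{\bar y_k(s)-z_k}{\bar y_k(s)-y_k(s)}\ \tHH_s .
\]
\end{proposition}

\begin{proof}
The product is still $K_n(Z)$, and we apply \eqref{expand} in degree $n$. Let
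$k\notin D$. Either $k<p$ and $u_k=0$, so that $z_k=q_k$, or $k=p+l$ and
$v_l=1$, so that $z_k=t_{r-l}=t_{n-k}$. In both cases, the $k$th factor is $1$
if $s$ agrees with $u1v$ in position $k$, and $0$ otherwise.
\end{proof}

\subsection{The operator $\nabla$}

Define $\nabla\tHH_u=y_1(u)\cdots y_m(u)\,\tHH_u$. The next formula is
\cite[Proposition 6.2]{LNT}, where it is printed with the indices $k$ and $n-k$
exchanged.

\begin{proposition}
With $v$ running over the words such that $v_k=1$ whenever $u_k=0$,
\[
\nabla R_u=\prod_{k:\,u_k=0}(-q_kt_{n-k})\
\sum_v\ \prod_{k:\,u_k=v_k=1}(q_k+t_{n-k})\ R_v .
\]
\end{proposition}

\begin{proof}
Here $V_w$ depends only on $|w|$, so $\KK_n$ is a tensor product of $m$ blocks.
So is the diagonal matrix $\Delta$ of the eigenvalues of $\nabla$. Hence the
coefficient of $R_v$ in $\nabla R_u$, which is
$(\KK_n^{-1}\Delta\KK_n)(u,v)$, is the product over $k$ of the entries
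$(u_k,v_k)$ of
\[
\begin{pmatrix}1&q\\1&t\end{pmatrix}^{-1}
\begin{pmatrix}q&0\\0&t\end{pmatrix}
\begin{pmatrix}1&q\\1&t\end{pmatrix}
=\begin{pmatrix}0&-qt\\1&q+t\end{pmatrix},
\]
taken at $q=q_k$ and $t=t_{n-k}$.
\end{proof}

\end{document}
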